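\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfy}{\mathbf{Y}}
\newcommand{\bfx}{\mathbf{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{High-Dimensional Change-Point Estimation:\\ Optimal Detection and Localization for Every Signal Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of change-points in a sequence of signals that belong to a known set $\cS\subseteq\R^p$ and are observed in Gaussian noise. Soh and Chandrasekaran gave a sufficient condition for this task in terms of a Gaussian width parameter $\eta$, with a localization error that grows like $\eta^2$. We give a condition that is both necessary and sufficient, up to universal constants, for every set $\cS$ and every target accuracy. Locating all changes to within $H$, when they are at least $T$ apart in a sequence of length $n$, is as hard as a single two-sample test on $\cS$ with $T$ observations per sample and error exponent $(T/H)\log(n/T)$. For atomic norm models, an algorithm based on proximal operators weakens the condition of Soh and Chandrasekaran, and under a condition of their form it removes the dependence of the error on $\eta$. For every cone, this dimension-free error is attainable precisely when the energy of the changes dominates the minimax denoising risk and $\log(n/T)$. We compute the rates for low-rank matrices and for sparse vectors. The latter answers a question of Pilliat, Carpentier and Verzelen, up to constant factors in the energy.
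\end{abstract}

\textbf{Keywords}: Change-point localization; minimax rates; two-sample testing; proximal operators.

\section{Introduction}

A change-point estimator has two tasks: to find how many abrupt changes a sequence contains, and to say where they are. For scalar signals in Gaussian noise these tasks become feasible together. Once a change of size $\Delta$ can be detected at noise level $\sigma$, it can be located to within order $\sigma^2/\Delta^2$ time steps, and no method does better \cite{VFLR}. In high dimensions the direction of the change is also unknown. A change may be detectable long before its direction can be estimated, and the cost of this ignorance depends on the structure of the signals.

Soh and Chandrasekaran \cite{SC} showed how to exploit a general form of structure by inserting a proximal denoiser into the filtered derivative method. Let $\Delta_{\min}$ be the size of the smallest change, $T_{\min}$ the smallest spacing, and $\eta$ the Gaussian distance of the signals (see Section~\ref{sec:background}). Their Theorem~3.1 recovers the number of changes in a sequence of length $n$ provided that
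\begin{equation}\label{eq:SC}
\Delta_{\min}^2T_{\min}\gtrsim\sigma^2\{\eta^2+\log n\}.
\end{equation}
With the best admissible window, its bound on the localization error is of order $\sigma^2(\eta^2+\log n)/\Delta_{\min}^2$. In this paper we improve both the condition and the error, and we prove that the outcome is optimal for each signal class.

\subsection{Our contributions}

We observe
\begin{equation}\label{eq:model}
\bfy[t]=\bfx^\star[t]+\boldsymbol\varepsilon[t],\qquad t=1,\dots,n,
\end{equation}
where the $\boldsymbol\varepsilon[t]\sim\mathcal N(0,\sigma^2I_{p\times p})$ are independent, $\sigma$ is known, and each $\bfx^\star[t]$ lies in a known set $\cS\subseteq\R^p$. Our main theorem makes no assumption on $\cS$, but it is easiest to describe for cones, such as the sparse vectors or the low-rank matrices. Let $\rho_\cS(K)$ be the distance at which two unknown elements of $\cS$, each observed once in standard Gaussian noise, can be recognized as different with error probability $e^{-K}$. We show that one can reliably count the changes and locate all of them with error less than $H$ \emph{if and only if}
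\begin{equation}\label{eq:informal}
\Delta_{\min}^2T_{\min}\gtrsim\sigma^2\rho_\cS^2\Big(\frac{T_{\min}}{H}\log\frac{n}{T_{\min}}\Big).
\end{equation}
The constants in both directions are universal. The result covers the whole range from $H=T_{\min}$ to exact recovery, and the algorithm does not need to know $\Delta_{\min}$, $T_{\min}$ or $H$. There are three consequences, which we state in terms of the \emph{energy} $\cE=\Delta_{\min}^2T_{\min}/\sigma^2$ and of $L=\log(n/T_{\min})$.

First, in the setting of \cite{SC}, our algorithm uses $O(n)$ proximal operations and succeeds when $\cE\gtrsim\min\{\eta^2,\sqrt{pL}\}+L$. When $\cE\gtrsim\eta^2+L$, it locates each change to within order $\sigma^2/\Delta_{\min}^2$, as if the signals were scalar.

Second, for any cone with minimax denoising risk $R$, the error of every method is at least of order $(\sigma^2/\Delta_{\min}^2)(1+R/\cE)$, up to rounding to an integer, and the scalar rate is attained once $\cE\gtrsim R+L$. Since $R\le\eta^2+1$, with comparable values in the standard examples, a Gaussian width condition marks the onset of dimension-free localization. Detection can begin much earlier.

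Third, we evaluate \eqref{eq:informal} for sparse vectors and for square low-rank matrices, at every sparsity and rank.

\subsection{Related work}

For scalar signals, the optimal conditions and errors were found by Verzelen et al.\ \cite{VFLR}. In high dimensions, the closest work besides \cite{SC} is that of Pilliat, Carpentier and Verzelen \cite{PCV}. They prove that $s$-sparse changes are detectable exactly when $\cE\gtrsim\Psi:=s\log(1+\sqrt{pL}/s)+L$; the case of a single change is treated in \cite{LGS}. They leave open the localization rate, which they place between $\sigma^2/\Delta^2$ and a quantity of the form $\Psi\sigma^2/\Delta^2$ \cite[Section 6.2]{PCV}. Our detection step is a version of their bottom-up aggregation of local tests.

Projecting on an estimated direction is the idea behind the method of Wang and Samworth \cite{WS}. For sparse changes, that paper and Kaul et al.\ \cite{KFJS} reach or nearly reach the scalar rate, under conditions strong enough for the direction to be estimated well. For one dense change, Wang and Shao \cite{WSh} obtain asymptotically an error of order $(\sigma^2/\Delta^2)(p/\cE)$. Recent multiscale work on dense changes allows dependent noise \cite{LZHC}. We know of no earlier matching localization bounds for general signal classes.

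Localization is related to classification with training samples, also called likelihood-free hypothesis testing. Gerber and Polyanskiy \cite{GP} connect that problem with testing and estimation for several classes, including ellipsoids, and tests built from classifiers are studied in \cite{GHP}. Jia and Polyanskiy \cite{JP} treat $\ell_q$ bodies. They also bound estimation complexity by the square of testing complexity, up to logarithms, for orthosymmetric convex sets. Our Theorem~\ref{thm:cone} contains a two-sample counterpart for arbitrary cones. Our proofs borrow the Maurey--Pisier rotation argument \cite{Pis} and the Lipschitz property of Gaussian smoothing on the probit scale \cite{BL,CRK}.

\subsection{Paper outline}

Section~\ref{sec:background} introduces the signal classes and the parameters that summarize them. Section~\ref{sec:main} presents the algorithm, the main theorem, and an implementation by proximal operators. Section~\ref{sec:tradeoffs} describes the tradeoff between energy and accuracy, and Section~\ref{sec:conclusions} lists what remains open. The supporting proofs are in the Appendix.

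\section{Background on Structured Signal Models}\label{sec:background}

Throughout, $\|\cdot\|$ is the Euclidean norm and $g,g'$ are independent standard Gaussian vectors. The constants $C,c>0$, and those implicit in $\lesssim$ and $\asymp$, are universal. Tests and estimators may be randomized.

\subsection{Signal classes and proximal operators}

A \emph{signal class} is any nonempty set $\cS\subseteq\R^p$. We call it a \emph{cone} if $\cS\ne\{0\}$ and $a\cS\subseteq\cS$ for all $a\ge0$. Cones need not be convex.

The models of \cite{SC} arise as follows. Let $\|\cdot\|_\cC$ be the gauge of a convex set $\cC$ with the origin in its interior, for instance an atomic norm \cite{CRPW}. For $\lambda\ge0$, let $P(z)$ be the minimizer of $\frac12\|z-x\|^2+\lambda\|x\|_\cC$ over $x$. The proximal operator $P$ is $1$-Lipschitz, and it satisfies \cite{OH,SC}
\begin{equation}\label{eq:prox}
\|P(x+g)-x\|\le d_x(g):=\dist(g,\lambda\,\partial\|x\|_\cC).
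\end{equation}
Define $\cS_{\lambda,\eta}:=\{x:\E\, d_x(g)\le\eta\}$, which is invariant under positive scaling. The \emph{Gaussian distance} of a signal sequence is the infimum of those $\eta$ for which the sequence lies in some $\cS_{\lambda,\eta}$. As in \cite{SC}, we take $\lambda$ and $\eta$ as given when we use this model.

\subsection{Summary parameters in testing and denoising}

Suppose that we observe $(x+\nu g,\,y+\nu g')$ with $x,y\in\cS$ unknown. For $K\ge2$, the \emph{separation radius} $\rho_\cS(K,\nu)$ is the least $r\ge0$ for which some test of
\[
x=y\qquad\text{against}\qquad\|x-y\|>r
\]
errs with probability at most $e^{-K}$ at every point of either hypothesis. We check in Section~\ref{app:testing} that the least value exists, that it is nondecreasing in $K$ and in $\nu$, and that
\begin{equation}\label{eq:amplify}
\rho_\cS(jK,\nu)\le\rho_\cS(K,\sqrt{7j}\,\nu),\qquad j=1,2,\dots
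\end{equation}
We write $\rho_\cS(K)=\rho_\cS(K,1)$. For a cone, $\rho_\cS(K,\nu)=\nu\rho_\cS(K)$.

The \emph{denoising risk} is $R(\cS):=\inf_{\hat x}\sup_{x\in\cS}\E\|\hat x(x+g)-x\|^2\le p$. Since $d_x(g)$ has variance at most one, \eqref{eq:prox} gives $R(\cS_{\lambda,\eta})\le\eta^2+1$.

\section{Two-Sample Testing for Change-Point Estimation}\label{sec:main}

Let $t_1<\dots<t_k$ be the times $t$ with $\bfx^\star[t]\ne\bfx^\star[t+1]$, and put $t_0=0$ and $t_{k+1}=n$. For $1\le i\le k$ define
\[
x_i=\bfx^\star[t_i],\quad y_i=\bfx^\star[t_i+1],\quad\Delta_i=\|y_i-x_i\|,\quad T_i=\min\{t_i-t_{i-1},\,t_{i+1}-t_i\}.
\]
Let $\cM(\cS,n,T,\Delta)$ be the set of sequences in $\cS^n$ with $T_i\ge T$ and $\Delta_i\ge\Delta$ for all $i$. An estimator $(\hat t_1,\dots,\hat t_{\hat k})$ is \emph{$(H,\ell,\alpha)$-accurate} on this set if, for every sequence in it and every set $I\subseteq\{1,\dots,k\}$ of at most $\ell$ indices,
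\[
\prob\big(\hat k=k\text{ and }|\hat t_i-t_i|<H\text{ for all }i\in I\big)\ge1-\alpha.
\]
Thus $\ell=1$ concerns one change at a time, $\ell=\lfloor n/T\rfloor$ concerns all changes together, and $H=1$ is exact recovery.

\subsection{Motivation}

The analysis in \cite{SC} charges the entire denoising error to the location of a change. This can be avoided by projecting the data near the change on a unit vector $w$ computed from other data. The result is a scalar problem with error of order $\sigma^2/\langle w,y_i-x_i\rangle^2$. The question is then how large this inner product can be made, especially when the signals are too weak to be denoised.

We answer it by extracting $w$ from a test. A test with error $e^{-K}$ can be smoothed into a $1$-Lipschitz statistic whose mean rises by about $\sqrt K$ as the second signal moves from $x$ to $y$. The average gradient along the way must have an inner product of about $\sqrt K$ with $y-x$. Although $x$ and $y$ are unknown, a noisy path between them can be built from the data, and this is enough.

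\subsection{Our approach to high-dimensional change-point estimation}\label{sec:algorithm}

A \emph{contrast} for $\cS$ is a $1$-Lipschitz function $G:\R^{2p}\to\R$ whose mean
\[
\mu_G(x,y):=\E\,G(x+g,y+g')
\]
satisfies $\mu_G(x,x)\le0$ for all $x\in\cS$. A \emph{direction rule} for $G$ is a possibly randomized map $w=w(U',U,V)$ into the unit ball of $\R^p$ with the following property. If $x,y\in\cS$ have $\mu=\mu_G(x,y)>0$, and $U',U\sim\mathcal N(x,I)$ and $V\sim\mathcal N(y,I)$ are independent, then
\begin{equation}\label{eq:direction}
\prob\big(\langle w,y-x\rangle<\mu/2\big)\le e^{-\mu^2/200}.
\end{equation}
The algorithm is as follows. Here $\theta$ ranges over the powers of two in $[1,n]$.
\begin{enumerate}
\item \textbf{[Input]:} The observations, $\sigma$, a level $\alpha$, and for each $\theta$ a contrast $G_\theta$ for $(\sqrt\theta/\sigma)\cS$ with a direction rule $w_\theta$. For a cone, one pair $(G,w)$ serves for all $\theta$.
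\item \textbf{[Filtering]:} Form, as needed, the sums $\bar\bfy_\theta[a]=\frac1{\sigma\sqrt\theta}\sum_{t=a+1}^{a+\theta}\bfy[t]$.
\item \textbf{[Thresholding]:} For each $\theta$ and each positive multiple $a$ of $\theta$ with $a+2\theta-1\le n$, flag the interval $[a-\theta+1,\,a+2\theta-2]$ if
\[
G_\theta\big(\bar\bfy_\theta[a-\theta],\bar\bfy_\theta[a+\theta-1]\big)\ge\gamma_\theta:=2\sqrt{\log\tfrac{2n}{\alpha\theta}}.
\]
\item \textbf{[Pruning]:} Visit the flagged intervals by increasing $\theta$, and from left to right for each $\theta$. Keep those that meet no interval kept earlier. Let $\tilde t_1<\dots<\tilde t_{\hat k}$ be their left endpoints. Put $\tilde t_0=0$, $\tilde t_{\hat k+1}=n$ and $\tilde T_i=\min\{\tilde t_i-\tilde t_{i-1},\tilde t_{i+1}-\tilde t_i\}$.
\item \textbf{[Projecting]:} For each $i$ with $\tilde T_i\ge6$, let $m$ be the largest power of two not exceeding $\tilde T_i/6$, let $b=m\lfloor\tilde t_i/m\rfloor$, and compute
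\[
w=w_m\big(\bar\bfy_m[b-3m],\bar\bfy_m[b-2m],\bar\bfy_m[b+3m]\big),\qquad
\beta=\frac{\langle w,\bar\bfy_m[b-m]+\bar\bfy_m[b+2m]\rangle}{2\sqrt m}.
\]
\item \textbf{[Output]:} If $\tilde T_i<6$, set $\hat t_i=\tilde t_i$. Otherwise let $\hat t_i$ minimize $\sum_{l=b+1}^{t}\big(\langle w,\bfy[l]\rangle/\sigma-\beta\big)$ over $b\le t\le b+2m$.
\end{enumerate}

\begin{theorem}\label{thm:main}
There are universal constants $C,c>0$ with the following property. Let $\cS\subseteq\R^p$ be any nonempty set, let $\Delta>0$ and $0<\alpha\le1/16$, and let $H,T,\ell$ be integers with $1\le H\le T\le n/6$ and $1\le\ell\le n/T$. Put
\begin{equation}\label{eq:K}
K=\log\frac{n}{\alpha T}+\frac TH\log\frac\ell\alpha .
\end{equation}
\begin{enumerate}
\item If $\Delta>\rho_\cS(K,C\sigma/\sqrt T)$, then the algorithm is $(H,\ell,\alpha)$-accurate on $\cM(\cS,n,T,\Delta)$, for a choice of $(G_\theta,w_\theta)$ that depends only on $\cS$ and $\sigma$.
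\item If $5\Delta<\rho_\cS(K,c\sigma/\sqrt T)$, then no estimator is $(H,\ell,\alpha)$-accurate on $\cM(\cS,n,T,\Delta)$.
\end{enumerate}
In particular, for a cone the critical size of a change satisfies $\Delta^2T\asymp\sigma^2\rho_\cS^2(K)$.
\end{theorem}

\paragraph{Remark.} Taking $\ell=\lfloor n/T\rfloor$ and fixing $\alpha$ gives \eqref{eq:informal}. The guarantee behind part 1 is local: in Proposition~\ref{prop:algorithm}, each change is judged by its own size and spacing. For online use, fix $T_0\ge1$, use only $\theta\le T_0$, and replace $\tilde T_i$ by $\min\{\tilde T_i,T_0\}$. The same proof then applies with $\min\{T_i,T_0\}$ in place of $T_i$, and each estimate is available after a delay of $O(T_0)$.

\subsection{Proof of Theorem \ref{thm:main}}

The proof rests on four propositions, which are proved in Section~\ref{app:main}. The first three pass from tests to contrasts, from contrasts to directions, and from directions to change-points.

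\begin{proposition}\label{prop:contrast}
Every signal class $\cS$ has a contrast $G\ge-1$ such that, for all $u\ge1$ and $x,y\in\cS$,
\[
\|x-y\|>\rho_\cS(36u^2,\sqrt2)\quad\Longrightarrow\quad\mu_G(x,y)\ge u.
\]
\end{proposition}

\begin{proposition}\label{prop:direction}
Let $G$ be a contrast, and let $\nabla_2G$ be its gradient in the second argument, taken to be zero where $G$ is not differentiable. With an independent $\xi\sim\mathcal N(0,I)$, put
\[
Z_\omega=\frac{U+V}2+\frac{U-V}2\cos\omega+\frac{\xi}{\sqrt2}\sin\omega,\qquad
w=\frac12\int_0^\pi\nabla_2G(U',Z_\omega)\sin\omega\,d\omega .
\]
Then $w$ is a direction rule for $G$, and $\E\langle w,y-x\rangle=\mu_G(x,y)-\mu_G(x,x)$.
\end{proposition}

\begin{proposition}\label{prop:algorithm}
Run the algorithm with any contrasts and direction rules as in Step 1. Let $\mu_i$ be the minimum of $\mu_{G_\theta}(\sqrt\theta x_i/\sigma,\sqrt\theta y_i/\sigma)$ over powers of two $\theta\ge1$ in $[T_i/100,T_i]$. Suppose that $\mu_i\ge4\sqrt{\log(200n/(\alpha T_i))}$ for all $i$. Then there is an event $\Omega$ with $\prob(\Omega)\ge1-\alpha^2$ on which $\hat k=k$, and for all $i$ and all real $H>0$,
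\[
\prob\big(\Omega\cap\{|\hat t_i-t_i|\ge H\}\big)\le30\exp\Big(-\frac{\mu_i^2H}{200\,T_i}\Big).
\]
\end{proposition}

The fourth proposition goes back from change-points to tests.

\begin{proposition}\label{prop:converse}
In the setting of Theorem~\ref{thm:main}, suppose that some estimator is $(H,\ell,\alpha)$-accurate. Let $\nu=c_0\sigma/\sqrt T$, where $c_0>0$ is a small universal constant. Then for each $z\in\cS$ there is a test $\phi_z$ of $x=y$ against $\|x-y\|\ge\Delta$, based on $(x+\nu g,y+\nu g')$, whose error is at most $e^{-2K}$ whenever $x,y\in\cS$ and $\|x-z\|\ge\Delta$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part 1.} Apply Propositions~\ref{prop:contrast} and~\ref{prop:direction} to each class $(\sqrt\theta/\sigma)\cS$. By rescaling, $\mu_i\ge u$ whenever $u\ge1$ and $\Delta_i>\rho_\cS(36u^2,15\sigma/\sqrt{T_i})$. Take $u^2=600KT_i/T$. By \eqref{eq:amplify} with $j=\lceil21600\,T_i/T\rceil$, this radius is at most $\rho_\cS(K,C\sigma/\sqrt T)$. Hence $\mu_i\ge\sqrt{600KT_i/T}$ for all $i$. The hypothesis of Proposition~\ref{prop:algorithm} follows, and $\mu_i^2H/(200T_i)\ge3\log(\ell/\alpha)$. The probability of failure is therefore at most $\alpha^2+30\ell(\alpha/\ell)^3\le\alpha$.

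\emph{Part 2.} Suppose that an accurate estimator exists, and let $\nu$ and $\phi_z$ be as in Proposition~\ref{prop:converse}. It suffices to show that $\rho_\cS(K,\nu/10)\le5\Delta$.

Assume first that $\cS$ contains points $z_1,z_2,z_3$ at mutual distances at least $2\Delta$. Every $x$ is at distance at least $\Delta$ from two of them. The majority vote of $\phi_{z_1},\phi_{z_2},\phi_{z_3}$ thus has error at most $2e^{-2K}\le e^{-K}$, and $\rho_\cS(K,\nu)\le\Delta$.

Otherwise $\cS$ lies within distance $2\Delta$ of a set of at most two points, and hence of a line. Let $e_0$ be a unit vector along this line, and let $x,y\in\cS$ have $\|x-y\|>5\Delta$. The test $\phi_y$ distinguishes $(x,x)$ from $(x,y)$, so Lemma~\ref{lem:moment} gives $\|x-y\|^2\ge\nu^2K/2$. The component of $x-y$ orthogonal to $e_0$ has norm at most $4\Delta$. Therefore
\[
|\langle e_0,x-y\rangle|\ge\tfrac35\|x-y\|\ge h:=\tfrac35\nu\sqrt{K/2}.
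\]
At noise level $\nu/10$, reject when the projections of the two observations on $e_0$ differ by at least $h/2$. Both errors are at most $\exp(-100h^2/(16\nu^2))\le e^{-K}$.
\end{proof}

\subsection{Implementation by proximal operators}\label{sec:proximal}

The contrast of Proposition~\ref{prop:contrast} need not be efficiently computable. For the class $\cS_{\lambda,\eta}$ there is an explicit substitute:
\begin{equation}\label{eq:atomic}
G(U,V)=\max\Big\{\frac{\|V-U\|}{\sqrt2}-\sqrt p-1,\ \ \frac{\|P(V)-P(U)\|-2\eta}{\sqrt2}-2\Big\}.
\end{equation}
We take $w$ to be the unit vector along $V-U$ or along $P(V)-P(U)$, according to which term is larger. The unit vector along $0$ is understood to be $0$. Step 3 examines at most $2n$ intervals, so the algorithm evaluates $P$ only $O(n)$ times.

\begin{corollary}\label{cor:atomic}
Suppose that all signals lie in $\cS_{\lambda,\eta}$, and let $\alpha\le1/16$. Put $\cE_i=\Delta_i^2T_i/\sigma^2$ and $L_i=\log(n/(\alpha T_i))$, and assume that
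\[
\cE_i\ge C\big(\min\{\eta^2,\sqrt{pL_i}\}+L_i\big)\quad\text{for all }i.
\]
Fix a set $I$ of $\ell\ge1$ indices. With probability at least $1-\alpha$, the algorithm with the contrast \eqref{eq:atomic} returns $\hat k=k$ and, for all $i\in I$,
\[
|\hat t_i-t_i|\lesssim\frac{\sigma^2\log(\ell/\alpha)}{\Delta_i^2}\times
\begin{cases}1&\text{if }\cE_i\ge C\eta^2,\\ 1+p/\cE_i&\text{otherwise.}\end{cases}
\]
\end{corollary}

The assumptions of \cite[Theorem 3.1]{SC} give $T_i\ge T_{\min}/4$. Hence, at the confidence level of that theorem, condition \eqref{eq:SC} with a large enough constant puts every change in the first case, where the error does not depend on $\eta$ or $p$.

\section{Tradeoffs in High-Dimensional Change-Point Estimation}\label{sec:tradeoffs}

In this section $\cS$ is a cone and $\cE=\Delta^2T/\sigma^2$. By Theorem~\ref{thm:main}, the function $K\mapsto\rho_\cS^2(K)$ gives the energy needed for each level of accuracy. We bound it in general and then compute it in two examples. The proofs are in Section~\ref{app:tradeoffs}.

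\subsection{Localization and denoising tradeoffs}

\begin{theorem}\label{thm:cone}
For every cone $\cS\subseteq\R^p$ and every $K\ge2$,
\[
\sqrt{K R(\cS)}+K\ \lesssim\ \rho_\cS^2(K)\ \lesssim\ \min\{R(\cS),\sqrt{Kp}\}+K.
\]
\end{theorem}

Insert the lower bound in Theorem~\ref{thm:main} and use $K\ge(T/H)\log(\ell/\alpha)$. We find that $(H,\ell,\alpha)$-accuracy requires $\cE\gtrsim\log(n/(\alpha T))$ and
\[
H\gtrsim\frac{\sigma^2\log(\ell/\alpha)}{\Delta^2}\Big(1+\frac{R(\cS)}{\cE}\Big).
\]
By the upper bound, accuracy is possible when $\cE\gtrsim R(\cS)+\log(n/(\alpha T))$ and $H\gtrsim\sigma^2\log(\ell/\alpha)/\Delta^2$. For every cone, then, the denoising risk is the energy at which the unknown direction of a change stops costing more than a constant factor.

\subsection{Energy and accuracy tradeoffs for sparse and low-rank signals}

\begin{proposition}\label{prop:examples}
Let $K\ge2$.
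\begin{enumerate}
\item For the $d\times d$ matrices of rank at most $r$, where $1\le r\le d$, we have $\rho_\cS^2(K)\asymp\min\{rd,d\sqrt K\}+K$. The upper bound is attained by \eqref{eq:atomic} with the nuclear norm.
\item For the $s$-sparse vectors in $\R^p$, where $1\le s\le p$, we have $\rho_\cS^2(K)\asymp s\log(1+\sqrt{pK}/s)+K$. Moreover, soft-thresholding yields a single contrast $G$ for all of $\R^p$, with a direction rule, such that for all $s$ and all $u\ge1$ we have $\mu_G(x,y)\ge u$ whenever $y-x$ is $s$-sparse and $\|y-x\|^2\ge C\{s\log(1+u\sqrt p/s)+u^2\}$.
\end{enumerate}
\end{proposition}

The sparse testing radius is essentially known \cite{Bar,LGS,PCV}; we prove it again in order to obtain the direction rule. To read off the localization rates, define
\[
\mathcal K_{\rm rank}(\cE)=\begin{cases}\cE^2/d^2,&\cE<rd,\\ \cE,&\cE\ge rd,\end{cases}
\qquad
\mathcal K_{\rm sparse}(\cE)=\min\Big\{\cE,\ \frac{s^2}p\big(e^{\cE/s}-1\big)^2\Big\}.
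\]
In either model, with $K$ as in \eqref{eq:K}, accuracy is achieved by an explicit algorithm if $K\le\mathcal K(c\,\cE)$, and it is impossible if $K>\mathcal K(C\cE)$. Above the detection threshold, the best $H$ is therefore $T\log(\ell/\alpha)/\mathcal K(\cE)$, up to rounding and a constant factor in $\cE$. Its ratio to the scalar rate $\sigma^2\log(\ell/\alpha)/\Delta^2$ is as follows.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Signals & Energy & Ratio to the scalar rate\\
\hline
rank $r$ & $\cE\lesssim rd$ & $d^2/\cE$\\
 & $\cE\gtrsim rd$ & $1$\\
\hline
$s$-sparse & $\cE\lesssim s$ & $p/\cE$\\
 & $s\lesssim\cE\lesssim s\log(ep/s)$ & $\max\{1,(p/s)\,e^{-\Theta(\cE/s)}\}$\\
 & $\cE\gtrsim s\log(ep/s)$ & $1$\\
\hline
\end{tabular}
\end{center}
Low rank is of no help until $\cE\asymp rd$, where the error drops by a factor of order $d/r$. Sparsity begins to help at $\cE\asymp s$, and the error then falls exponentially until it meets the scalar rate.

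The sparse rates also hold in the model of \cite{PCV}, where only the \emph{changes} are sparse. The upper bound follows from Proposition~\ref{prop:algorithm}, because the contrast in part 2 is valid on all of $\R^p$; it adapts to the sparsity of each change. The lower bound follows for $s\ge2$ because $\lfloor s/2\rfloor$-sparse signals have $s$-sparse changes.

\section{Conclusions}\label{sec:conclusions}

For every signal class, the size of change needed for a prescribed localization accuracy is determined, up to universal constants, by a two-sample separation radius. The result improves the condition and the error bound of \cite{SC}, and it identifies the denoising risk as the threshold for dimension-free localization on cones.

Several questions remain. Our constants are not optimized and are much larger than those of \cite{SC}. Where the error depends exponentially on the energy, we do not determine the constant in the exponent. Like \cite{SC}, and unlike \cite{PCV,VFLR}, we assume that every change is detectable. Our lower bound uses sequences with up to order $n/T$ changes, and weaker conditions can suffice when there is at most one change \cite{LGS}. Finally, we do not claim that the optimal rates are attainable in polynomial time for every class; low-rank tensors are a natural case to examine.

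\begin{thebibliography}{99}\small

\bibitem{BL} D.~Bakry and M.~Ledoux. L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Invent. Math.}, 123, 1996.

\bibitem{Bar} Y.~Baraud. Non-asymptotic minimax rates of testing in signal detection. \emph{Bernoulli}, 8, 2002.

\bibitem{Bir} L.~Birg\'e. Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. \emph{Z. Wahrsch. Verw. Gebiete}, 65, 1983.

\bibitem{CRPW} V.~Chandrasekaran, B.~Recht, P.~A. Parrilo, and A.~S. Willsky. The convex geometry of linear inverse problems. \emph{Found. Comput. Math.}, 12, 2012.

\bibitem{CRK} J.~Cohen, E.~Rosenfeld, and J.~Z. Kolter. Certified adversarial robustness via randomized smoothing. \emph{ICML}, 2019.

\bibitem{GHP} P.~R. Gerber, Y.~Han, and Y.~Polyanskiy. Minimax optimal testing by classification. \emph{COLT}, 2023.

\bibitem{GP} P.~R. Gerber and Y.~Polyanskiy. Likelihood-free hypothesis testing. \emph{IEEE Trans. Inform. Theory}, 70, 2024.

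\bibitem{JP} Z.~Jia and Y.~Polyanskiy. Testing and estimation in orthosymmetric Gaussian sequence model. arXiv:2507.16734, 2025.

\bibitem{KFJS} A.~Kaul, S.~B. Fotopoulos, V.~K. Jandhyala, and A.~Safikhani. Inference on the change point under a high dimensional sparse mean shift. \emph{Electron. J. Stat.}, 15, 2021.

\bibitem{LeC} L.~Le~Cam. \emph{Asymptotic Methods in Statistical Decision Theory}. Springer, 1986.

\bibitem{Led} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. AMS, 2001.

\bibitem{LZHC} J.~Li, H.~Zou, M.~F.~C. Haddad, and L.~Chen. One scalar suffices: multiscale change-point detection in high dimensions. arXiv:2612.34117, 2026.

\bibitem{LGS} H.~Liu, C.~Gao, and R.~J. Samworth. Minimax rates in sparse, high-dimensional change point detection. \emph{Ann. Statist.}, 49, 2021.

\bibitem{OH} S.~Oymak and B.~Hassibi. Sharp MSE bounds for proximal denoising. \emph{Found. Comput. Math.}, 16, 2016.

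\bibitem{PCV} E.~Pilliat, A.~Carpentier, and N.~Verzelen. Optimal multiple change-point detection for high-dimensional data. \emph{Electron. J. Stat.}, 17, 2023. Section numbers refer to arXiv:2011.07818.

\bibitem{Pis} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206. Springer, 1986.

\bibitem{SC} Y.~S. Soh and V.~Chandrasekaran. High-dimensional change-point estimation: combining filtering with convex optimization. arXiv:1412.3731, 2014.

\bibitem{VFLR} N.~Verzelen, M.~Fromont, M.~Lerasle, and P.~Reynaud-Bouret. Optimal change-point detection and localization. \emph{Ann. Statist.}, 51, 2023.

\bibitem{WSh} R.~Wang and X.~Shao. Dating the break in high-dimensional data. \emph{Bernoulli}, 29, 2023.

\bibitem{WS} T.~Wang and R.~J. Samworth. High dimensional change point estimation via sparse projection. \emph{J. R. Stat. Soc. Ser. B}, 80, 2018.

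\end{thebibliography}

\section{Appendix}

Section~\ref{app:testing} collects facts about Gaussian tests. Section~\ref{app:main} proves the four propositions behind Theorem~\ref{thm:main}. Section~\ref{app:prox} analyzes the proximal contrast, and Section~\ref{app:tradeoffs} proves the results of Section~\ref{sec:tradeoffs}. We use two classical results throughout.

\emph{Gaussian concentration} \cite{Led}. Call a random variable $X$ \emph{$a$-sub-Gaussian} if $\E e^{t(X-\E X)}\le e^{a^2t^2/2}$ for all real $t$. If $f$ is $1$-Lipschitz, then $f(g)$ is $1$-sub-Gaussian. In particular its variance is at most one, and each one-sided deviation of size $t$ from its mean has probability at most $e^{-t^2/2}$.

\emph{The minimax theorem} \cite[Chapter 2]{LeC}. Consider a Gaussian shift model with an arbitrary parameter set, under testing loss or squared error loss. The minimax risk is attained, and it equals the supremum of the Bayes risks over finitely supported priors.

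\subsection{Analysis of Gaussian tests}\label{app:testing}

A test is a measurable function $\phi$ with values in $[0,1]$, giving the probability of rejection. We write $\Phi$ for the standard normal distribution function.

An observation $\sqrt{m+m'}\,\vartheta+g$ can be \emph{split} into independent observations of $\sqrt m\,\vartheta$ and $\sqrt{m'}\,\vartheta$ in standard noise: adjoin an independent standard Gaussian vector and rotate. Hence $\rho_\cS(K,\nu)$ is nondecreasing in $\nu$, and it is clearly nondecreasing in $K$. It is finite, as one sees by thresholding the distance between the observations. The infimum $r$ of the admissible radii is admissible by the minimax theorem, because finitely many pairs at distance greater than $r$ are all at distance greater than some $r'>r$. The next lemma gives \eqref{eq:amplify}.

\begin{lemma}[Amplification]\label{lem:amplify}
Suppose that a test between two sets of parameters $\vartheta$, based on $\vartheta+g$, has error at most $e^{-K}$ with $K\ge2$. Then for each integer $j\ge1$, some test based on $\sqrt{7j}\,\vartheta+g$ has error at most $e^{-jK}$.
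\end{lemma}

\begin{proof}
Split the observation into $7j$ copies and take a majority vote. The error is at most $(4e^{-K})^{7j/2}$, and $4e^{-K}\le e^{-0.3K}$.
\end{proof}

\begin{lemma}[Second moment]\label{lem:moment}
Let $v,v'$ be independent copies of a bounded random vector, independent of $g$. Every test satisfies
\begin{equation}\label{eq:CS}
\big(\E\phi(v+g)\big)^2\le\E\phi(g)\cdot\E e^{\langle v,v'\rangle}.
\end{equation}
In particular, if $K\ge2$, $\E\phi(g)\le e^{-K}$ and $\E\phi(v+g)\ge1-e^{-K}$, then $\E e^{\langle v,v'\rangle}>e^{K/2}$.
\end{lemma}

\begin{proof}
The density of $v+g$ with respect to the law of $g$ has second moment $\E e^{\langle v,v'\rangle}$. Apply the Cauchy--Schwarz inequality, and note that $(1-e^{-K})^2e^K>e^{K/2}$.
\end{proof}

\begin{lemma}[Smoothing]\label{lem:probit}
Let $\phi$ be a test that is neither almost everywhere $0$ nor almost everywhere $1$. Then
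\[
F_\phi(z):=\Phi^{-1}\big(\E\,\phi((z+g)/\sqrt2)\big)
\]
is $1$-Lipschitz. Let $q=\E\phi(\vartheta+g)$, $f=\E F_\phi(\sqrt2\,\vartheta+g)$ and $K\ge16$. Then
\[
q\le e^{-K}\Rightarrow f\le-\tfrac12\sqrt K,\qquad q\ge1-e^{-K}\Rightarrow f\ge\tfrac12\sqrt K,\qquad q\ge\tfrac12\Rightarrow f\ge-2.
\]
\end{lemma}

\begin{proof}
By the Neyman--Pearson lemma, a test of size $\Phi(a)$ under $\mathcal N(z,I)$ has power at most $\Phi(a+\|z-z'\|)$ under $\mathcal N(z',I)$. This is the Lipschitz property.

Put $X=F_\phi(\sqrt2\,\vartheta+g)$, so that $q=\E\Phi(X)$. By concentration, $\prob(X\ge f-1.2)\ge1/2$, and hence $q\ge\frac12\Phi(f-1.2)$. Applying \eqref{eq:CS} to a half-line gives $\Phi(-t)\ge\frac14e^{-t^2}$. If $q\le e^{-K}$, it follows that $f<1.2$ and $(1.2-f)^2\ge K-\log8$. Thus $-f\ge\sqrt{K-\log8}-1.2\ge\frac12\sqrt K$. The second implication follows from $F_{1-\phi}=-F_\phi$. Finally, $q=\prob(X+\zeta\ge0)$ for an independent standard normal $\zeta$. If $f<0$ this is at most $e^{-f^2/4}$, which gives the third implication.
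\end{proof}

The last lemma is the information-theoretic form of Yao's XOR lemma.

\begin{lemma}[Parity]\label{lem:parity}
Consider a testing problem in a Gaussian shift model, and let $\alpha\le1/16$. Suppose that a procedure observes $N$ independent instances, with arbitrary parameters, and finds the parity of the number of true alternatives with probability at least $1-\alpha$. Then some test for one instance has error at most $2\alpha/N$.
\end{lemma}

\begin{proof}
Fix a finitely supported prior, with Bayes error $q$. Let $\chi=\pm1$ indicate the hypothesis and let $Z$ be the observation. Then $\E|\E[\chi\mid Z]|=1-2q$. Under the product prior, the conditional mean of $\chi_1\cdots\chi_N$ factorizes. Hence $1-2\alpha\le(1-2q)^N\le e^{-2qN}$, and $q\le2\alpha/N$. Now apply the minimax theorem.
\end{proof}

\subsection{Proofs of results from Section \ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Proposition~\ref{prop:contrast}]
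For each integer $j\ge2$, take a test attaining $\rho_\cS(4j^2,\sqrt2)$, omitting those $j$ for which the alternative is empty. Apply Lemma~\ref{lem:probit} with $\vartheta=(x,y)/\sqrt2$. We obtain $1$-Lipschitz functions $F_j$ such that, for $x,y\in\cS$, the mean of $F_j(x+g,y+g')$ is at most $-j$ if $x=y$, and at least $j$ if $\|x-y\|>\rho_\cS(4j^2,\sqrt2)$. Define
\[
G=\max\{0,\sup\nolimits_jF_j\}-1.
\]
For $x\in\cS$, concentration gives
\[
\mu_G(x,x)+1\le\sum_{j\ge2}\int_j^\infty e^{-t^2/2}\,dt\le\sum_{j\ge2}e^{-j^2/2}<1.
\]
In particular $G$ is finite somewhere. As a supremum of $1$-Lipschitz functions, it is then finite and $1$-Lipschitz everywhere, so it is a contrast. Given $u\ge1$, take $j=\lceil u\rceil+1\le3u$. If $\|x-y\|>\rho_\cS(36u^2,\sqrt2)$, then $\mu_G(x,y)\ge j-1\ge u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:direction}]
Since $\|\nabla_2G\|\le1$, we have $\|w\|\le1$. Write $U=x+g$, $V=y+g'$ and $g_\pm=(g\pm g')/\sqrt2$. Then $Z_0=U$, $Z_\pi=V$, and
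\begin{align*}
Z_\omega&=\frac{x+y}2+\frac{x-y}2\cos\omega+\frac{g_++g_-\cos\omega+\xi\sin\omega}{\sqrt2},\\
\frac{dZ_\omega}{d\omega}&=\frac{\sin\omega}2(y-x)+N_\omega,\qquad N_\omega:=\frac{-g_-\sin\omega+\xi\cos\omega}{\sqrt2}.
\end{align*}
For fixed $\omega$, the vector $N_\omega\sim\mathcal N(0,I/2)$ is independent of $(U',Z_\omega)$, and this pair has a density. By the theorems of Rademacher and Fubini, almost surely $G$ is differentiable at $(U',Z_\omega)$ for almost every $\omega$. The map $\omega\mapsto G(U',Z_\omega)$ is Lipschitz, so integrating its derivative gives
\begin{equation}\label{eq:path}
\langle w,y-x\rangle=G(U',V)-G(U',U)-J,\qquad J:=\int_0^\pi\langle\nabla_2G(U',Z_\omega),N_\omega\rangle\,d\omega .
\end{equation}
By the independence just noted, $\E J=0$, which gives the formula for the mean. By Jensen's inequality and the same independence,
\[
\E e^{tJ}\le\frac1\pi\int_0^\pi\E\exp\big(\pi t\langle\nabla_2G(U',Z_\omega),N_\omega\rangle\big)\,d\omega\le e^{\pi^2t^2/4}.
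\]
The three terms in \eqref{eq:path} are thus sub-Gaussian with parameters $1$, $1$ and $\pi/\sqrt2$. By H\"older's inequality these parameters add, so $\langle w,y-x\rangle$ is $5$-sub-Gaussian. Its mean is at least $\mu_G(x,y)$, and \eqref{eq:direction} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algorithm}]
Let $\Omega$ be the event that every statistic in Step 3 differs from its mean by less than $\gamma_\theta$. Then
\[
\prob(\Omega^c)\le\sum_\theta\frac n\theta\cdot2\Big(\frac{\alpha\theta}{2n}\Big)^2\le\alpha^2 .
\]

\emph{Part one: counting.} We work on $\Omega$. If an interval in Step 3 contains no change-point, its statistic has nonpositive mean. Hence every flagged interval contains a change-point.

Given $i$, let $\theta$ be the largest power of two not exceeding $1+T_i/48$, and let $a=\theta\lfloor t_i/\theta\rfloor$. Then $T_i/100\le\theta\le T_i$ and $a\le t_i\le a+\theta-1$. Since $2(\theta-1)<T_i$, the two blocks used at $(\theta,a)$ lie in $(t_{i-1},t_i]$ and $(t_i,t_{i+1}]$, respectively. The statistic has mean at least $\mu_i\ge2\gamma_\theta$, so its interval is flagged. This interval contains $t_i$ and has diameter $3(\theta-1)\le T_i/16$.

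It meets a kept interval of no larger diameter, possibly itself. The kept interval lies within distance $T_i/8$ of $t_i$ and contains a change-point. So it contains $t_i$ and no other change-point. As the kept intervals are disjoint and each contains a change-point, we conclude that
\[
\hat k=k,\qquad0\le t_i-\tilde t_i\le T_i/16,\qquad\tfrac{15}{16}T_i\le\tilde T_i\le\tfrac{17}{16}T_i .
\]
The last bound holds because both ends of each segment move left by at most $1/16$ of its length.

\emph{Part two: reduction to fixed windows.} On $\Omega$, if $\tilde T_i<6$, then $T_i<16$ and $\hat t_i=\tilde t_i=t_i$. Otherwise $T_i/16<m<T_i/5$ and $b\le t_i\le b+2m$. In particular $|\hat t_i-t_i|<T_i/2$, so the estimates are correctly ordered and we may assume $H\le T_i$. These constraints leave at most two values of $m$, and three values of $b$ for each. We analyze Steps 5 and 6 for each of these six deterministic pairs, without conditioning on $\Omega$, and then take a union bound.

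\emph{Part three: localization.} Fix such a pair. We have $t_{i-1}\le b-3m$ and $b+4m\le t_{i+1}$. Thus the three blocks to the left of $(b,b+2m]$ carry the signal $x_i$, and the two to its right carry $y_i$. By \eqref{eq:direction}, except with probability $e^{-\mu_i^2/200}$,
\[
\delta:=\langle w,y_i-x_i\rangle/\sigma\ge\mu_i/(2\sqrt m).
\]
Condition on such a $w$. Then $\beta$ is normal with mean $\langle w,x_i+y_i\rangle/(2\sigma)$ and variance at most $1/(2m)$. It is within $\delta/4$ of its mean except with probability $2e^{-m\delta^2/16}\le2e^{-\mu_i^2/64}$.

Condition also on such a $\beta$. The summands in Step 6 are independent normal variables of variance at most one. Their means are at most $-\delta/4$ up to time $t_i$, and at least $\delta/4$ afterwards. Let $A_j$ be the sum of the first $j$ centered summands after $t_i$. If $\hat t_i=t_i+j$ with $j\ge H$, then $A_j\le-j\delta/4$. The supermartingale $\exp(-\delta A_j/4-j\delta^2/32)$ then reaches $e^{H\delta^2/32}$. By the maximal inequality this has probability at most $e^{-H\delta^2/32}\le e^{-\mu_i^2H/(128m)}$. The case $\hat t_i\le t_i-H$ is symmetric.

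These failure probabilities add up to at most $5e^{-\mu_i^2H/(200T_i)}$. Summing over the six pairs completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Fix $z$. Throughout, $x,y\in\cS$ and $\|x-z\|\ge\Delta$. We may assume that the alternative is nonempty. Call $\sqrt m\,x/\sigma+g$ an \emph{$m$-sample} of $x$; by splitting, it is equivalent to $m$ observations of $x$ in the model \eqref{eq:model}. Put
\[
N_0=\lfloor n/(6T)\rfloor,\quad N_1=\min\{\ell,N_0\},\quad\Lambda_0=\log\frac{N_0}{2\alpha},\quad\Lambda_1=\log\frac{N_1}{2\alpha}.
\]
Then $\Lambda_0,\Lambda_1\ge\log8$, $N_0\ge n/(12T)$ and $N_1\ge\ell/12$. Hence
\[
K\le3\Lambda_0+3T\Lambda_1/H\le6\max\{\Lambda_0,T\Lambda_1/H\}.
\]
We construct two tests from $CT$-samples of $x$ and $y$, with errors $e^{-\Lambda_0}$ and $e^{-T\Lambda_1/H}$. Applying Lemma~\ref{lem:amplify} with $j=12$ to the better one proves the proposition. Below, $[x]_m$ denotes a run of $m$ copies of $x$. We bring each signal sequence to length $n$ by extending its initial run of $z$.

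\emph{Part one: counting gives a test.} Given $N_0$ instances $(x,y)$ of the testing problem, concatenate the patterns
\[
[z]_T\,[x]_T\,[y]_T\,[x]_T .
\]
The sequence lies in $\cM(\cS,n,T,\Delta)$. Its number of changes is $2N_0-1$ plus twice the number of true alternatives. Its observations can be simulated from $2T$-samples of each $x$ and $y$. Lemma~\ref{lem:parity} gives a test with error at most $e^{-\Lambda_0}$.

\emph{Part two: localization gives a classifier.} Suppose that $\|x-y\|\ge\Delta$ and $v\in\{x,y\}$. Consider testing $v=x$ against $v=y$ from $2T$-samples of $x$ and $y$ and a $2H$-sample of $v$. Given $N_1$ instances, concatenate the patterns
\[
[z]_T\,[x]_T\,[v]_{2H}\,[y]_T\,[x]_T ,
\]
each of length at most $6T$. The sequence again lies in $\cM(\cS,n,T,\Delta)$. Its change-point $t_{4j-2}$ takes one of two known values, $2H$ apart, according to the hypothesis in instance $j$. Since $N_1\le\ell$, an accurate estimator solves all the instances with probability at least $1-\alpha$. Lemma~\ref{lem:parity} gives a classifier with error at most $e^{-\Lambda_1}$. By Lemma~\ref{lem:amplify}, there is a classifier $\psi(U,V,W)$ with error at most $e^{-10\Lambda_1}$, where $U,V$ are $140T$-samples of $x,y$ and $W$ is a $140H$-sample of $v$.

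\emph{Part three: the classifier gives a test.} Given $(U,V)$, let $F$ be the function obtained by applying Lemma~\ref{lem:probit} to $\psi(U,V,\cdot)$, with $F=0$ in the excluded cases. Let $M=\lceil256T/H\rceil$. Take further independent $280H$-samples $W_1,\dots,W_M$ of $x$ and $W_1',\dots,W_M'$ of $y$, and set
\[
D=\frac1{\sqrt{2M}}\sum_{j=1}^M\big(F(W_j')-F(W_j)\big).
\]
This uses $140T+280HM\le CT$ observations of each signal. Given $(U,V)$, the variable $D$ is $1$-sub-Gaussian. Let $\phi$ reject when $D\ge\sqrt{M\Lambda_1}$, and put $K'=M\Lambda_1/2\ge256$.

If $x=y$, then $D$ has conditional mean zero, so $\phi$ rejects with probability at most $e^{-K'}$.

If $\|x-y\|\ge\Delta$, Markov's inequality shows that both conditional errors of $\psi(U,V,\cdot)$ are at most $e^{-8\Lambda_1}$, except with probability $2e^{-2\Lambda_1}\le1/32$. In that case Lemma~\ref{lem:probit} shows that each $F(W_j')-F(W_j)$ has conditional mean at least $\sqrt{8\Lambda_1}$. Then $D$ has conditional mean at least $2\sqrt{M\Lambda_1}$. So $\phi$ rejects with probability at least $\frac{31}{32}(1-e^{-K'})\ge\frac12$.

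It remains to balance the two errors. By splitting, regard $\phi$ as a test based on one $CT$-sample of each signal. Apply Lemma~\ref{lem:probit} to it, which doubles the sample size. The mean of $F_\phi$ is at most $-\frac12\sqrt{K'}$ under the null, and at least $-2\ge-\frac18\sqrt{K'}$ under the alternative. Thresholding at $-\frac5{16}\sqrt{K'}$ gives error at most $e^{-9K'/512}\le e^{-T\Lambda_1/H}$.
\end{proof}

\subsection{Analysis of proximal contrasts}\label{app:prox}

\begin{lemma}\label{lem:max}
For $0\le j\le j_0$, let $G^{(j)}:\R^{2p}\to\R$ be $1$-Lipschitz, and let $w^{(j)}(U,V)$ have norm at most one. Suppose that for all $x,y\in\cS$ there are $1$-Lipschitz functions $Q_j$ with $\E Q_j(g,g')\le0$ such that, at $(U,V)=(x+g,y+g')$,
\begin{equation}\label{eq:certificate}
\langle w^{(j)},y-x\rangle\ge\sqrt2\,\big(G^{(j)}(U,V)-Q_j(g,g')\big).
\end{equation}
Then $G=\max_j(G^{(j)}-j-1)$ is a contrast for $\cS$, and $w=w^{(j)}$ for a maximizing $j$ is a direction rule.
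\end{lemma}

\begin{proof}
Let $Q=\max_j(Q_j-j-1)$. Then $\E Q\le\log\sum_{j\ge0}e^{1/2-j-1}<0$, and \eqref{eq:certificate} gives $\langle w,y-x\rangle\ge\sqrt2(G-Q)$. For $x=y$ this says $G\le Q$, so $G$ is a contrast. In general $G-Q$ is a $2$-Lipschitz function of $(g,g')$ with mean at least $\mu=\mu_G(x,y)$. For $\mu>0$ it falls below $\mu/2$ with probability at most $e^{-\mu^2/32}$.
\end{proof}

We also use the fact that a nonnegative $1$-Lipschitz $f$ satisfies
\begin{equation}\label{eq:poincare}
\E f(g)\ge\sqrt{\E f(g)^2}-1,
\end{equation}
because its variance is at most one.

\begin{proof}[Proof of Corollary~\ref{cor:atomic}]
Take $G^{(0)}=\|V-U\|/\sqrt2-\sqrt p$ and $G^{(1)}=(\|P(V)-P(U)\|-2\eta)/\sqrt2$, with the directions of Section~\ref{sec:proximal}. By the Cauchy--Schwarz inequality and \eqref{eq:prox}, condition \eqref{eq:certificate} holds with
\[
Q_0=\|g'-g\|/\sqrt2-\sqrt p,\qquad Q_1=\big(d_x(g)+d_y(g')-2\eta\big)/\sqrt2 .
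\]
So \eqref{eq:atomic} is a contrast with the stated direction rule. By \eqref{eq:poincare} and \eqref{eq:prox},
\[
\mu_G(x,y)\ge\max\Big\{\sqrt{p+\tfrac12\|x-y\|^2}-\sqrt p,\ \frac{\|x-y\|-4\eta}{\sqrt2}\Big\}-2 .
\]
Hence there is a universal $C_0$ such that, for $u\ge1$,
\begin{equation}\label{eq:atomicmean}
\|x-y\|^2\ge C_0\big(\min\{\eta^2,u\sqrt p\}+u^2\big)\quad\Longrightarrow\quad\mu_G(x,y)\ge u .
\end{equation}
The pairs that define $\mu_i$ have squared distance at least $\cE_i/100$. For large $C$, the hypothesis of Proposition~\ref{prop:algorithm} therefore holds. If $\cE_i\ge C\eta^2$, then \eqref{eq:atomicmean} gives $\mu_i^2\gtrsim\cE_i$. Otherwise $\cE_i\ge C\sqrt{pL_i}$, and it gives $\mu_i^2\gtrsim\min\{\cE_i,\cE_i^2/p\}$. Apply Proposition~\ref{prop:algorithm} with $H=600\,T_i\log(\ell/\alpha)/\mu_i^2$ and sum over $i\in I$.
\end{proof}

\subsection{Proofs of results from Section \ref{sec:tradeoffs}}\label{app:tradeoffs}

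Thresholding a contrast at $\sqrt{2K}$ gives a test with error at most $e^{-K}$ against all pairs with $\mu_G\ge2\sqrt{2K}$. Lower bounds on $\mu_G$ thus give upper bounds on $\rho_\cS$. In the other direction, Lemma~\ref{lem:moment}, applied to the pairs $(0,0)$ and $(0,v)$, shows that for a cone $\cS$ and a random $v\in\cS$ of constant norm,
\begin{equation}\label{eq:prior}
\E e^{\langle v,v'\rangle}\le e^{K/2}\quad\Longrightarrow\quad\rho_\cS(K)\ge\|v\|.
\end{equation}
A deterministic $v$ gives $\rho_\cS^2(K)\ge K/2$.

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Write $\rho=\rho_\cS(K)$ and $R=R(\cS)$. We have just seen that $\rho^2\ge K/2$. The bound $\rho^2\lesssim\sqrt{Kp}+K$ follows from \eqref{eq:atomicmean}, since $\cS_{0,\sqrt p}=\R^p$. Two bounds remain.

\emph{Part one: $KR\lesssim\rho^4$.} Let $G$ be as in Proposition~\ref{prop:contrast}, and put $\bar\mu=\mu_G+1\ge0$. By that proposition and \eqref{eq:amplify}, $\bar\mu(x,y)^2\ge jK$ whenever $j\ge1$ is an integer and $\|x-y\|^2>504j\rho^2$. Consequently
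\begin{equation}\label{eq:growth}
\bar\mu(x,y)^2\ge\frac{K\|x-y\|^2}{504\rho^2}-K\qquad\text{for all }x,y\in\cS.
\end{equation}
For a finitely supported prior $\Pi$ on $\cS$, let $B_\Pi(t)$ be the Bayes risk of estimating $x$ from $\sqrt t\,x+g$. Draw $x,y$ independently from $\Pi$, and take three observations of each in standard noise. Use two observations of $x$ and one of $y$ to form the vector $w$ of Proposition~\ref{prop:direction}. Use another observation of each to form $A=G(U'',V'')+1$. Given $(x,y)$, the variables $A$ and $w$ are independent, with $\E A=\bar\mu$, $\E A^2\le\bar\mu^2+1$ and $\E\langle w,y-x\rangle\ge\bar\mu-1$. The Bayes risk of estimating $y-x$ from these data is $2B_\Pi(3)$, so
\[
2B_\Pi(3)\le\E\|y-x-Aw\|^2\le\E\|y-x\|^2-\E[\bar\mu^2-2\bar\mu-1]\le2B_\Pi(0)-\tfrac12\E\bar\mu^2+3 .
\]
With \eqref{eq:growth} and $K\ge2$, this gives
\[
B_\Pi(3)\le(1-\kappa)B_\Pi(0)+K,\qquad\kappa:=\frac{K}{1008\rho^2}<1.
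\]
Since $\cS$ is a cone, we may scale the prior by $\sqrt h$ to get $B_\Pi(3h)\le(1-\kappa)B_\Pi(0)+K/h$ for all $h>0$. Apply this to the posterior given $x+g$, and average:
\[
B_\Pi(1+3h)\le(1-\kappa)B_\Pi(1)+K/h .
\]
By the minimax theorem and scaling, $\sup_\Pi B_\Pi(t)=R/t$. Hence $(1-3h)R\le R/(1+3h)\le(1-\kappa)R+K/h$. Taking $h=\kappa/6$ yields $R\le12K/\kappa^2\lesssim\rho^4/K$.

\emph{Part two: $\rho^2\lesssim R+K$.} We use the local entropy argument of Le Cam and Birg\'e \cite{LeC,Bir}. Let $\bar R=R+K$, and let $\hat x$ have risk at most $\bar R$. The event $\|\hat x-x\|\le\sqrt{2\bar R}$ has probability at least $1/2$ when the mean is $x\in\cS$. By \eqref{eq:CS}, it has probability at least $e^{-37\bar R}$ when the mean is any point within $6\sqrt{\bar R}$ of $x$. These events are disjoint for $3\sqrt{\bar R}$-separated points $x$. By scaling, for every $\epsilon>0$, an $\epsilon$-separated subset of $\cS$ has at most $e^{37\bar R}$ points in any ball of radius $2\epsilon$. Thus the part of $\cS$ in any ball is covered by $e^{37\bar R}$ balls of half the radius. By induction, an $\epsilon$-separated subset has at most $e^{37j\bar R}$ points in any ball of radius $2^j\epsilon$.

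Take a maximal $\epsilon$-separated subset of $\cS$ with $\epsilon=16\sqrt{\bar R}$, and estimate $x$ by the point of this net nearest to $x+g$. Let $x^0$ be a net point within $\epsilon$ of $x$. A net point at distance $a\ge4\epsilon$ from $x^0$ is at least as near to $x+g$ as $x^0$ with probability at most $\Phi(\epsilon-a/2)\le e^{-a^2/32}$. The estimation error is therefore less than $5\epsilon$, except with probability
\[
\sum_{j\ge2}\exp\big(37(j+1)\bar R-8\cdot4^j\bar R\big)\le\sum_{j\ge2}e^{-8j\bar R}\le\tfrac12e^{-K}.
\]
Estimate both signals in this way, and reject when the estimates are at least $10\epsilon$ apart. This shows that $\rho\le20\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
\emph{Low rank, upper bound.} Take the nuclear norm and $\lambda=2\sqrt d$. At a matrix of rank at most $r$, the subgradients consist of a fixed matrix of Euclidean norm at most $\sqrt r$ in the tangent space, plus any element of the normal space with operator norm at most one. The tangent space has dimension at most $2rd$, and projection on the normal space does not increase the operator norm. Using $\E\|g\|_{\rm op}\le2\sqrt d$ and concentration,
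\[
\E\,d_x(g)\le\sqrt{2rd}+\lambda\sqrt r+\sqrt d\;\E(\|g\|_{\rm op}-\lambda)_+\le5\sqrt{rd}.
\]
Now apply \eqref{eq:atomicmean} with $\eta=5\sqrt{rd}$ and $p=d^2$.

\emph{Low rank, lower bound.} Let $v=aOW^{\top}$, where $O$ is a uniformly random $d\times r$ matrix with orthonormal columns, $W$ is an independent $d\times r$ matrix of independent signs, and $a^4=\frac1{12}\min\{1,K/r^2\}$. Then $\|v\|^2=a^2rd\asymp\min\{rd,d\sqrt K\}$. With $A=O^\top O'$, we have $\langle v,v'\rangle=a^2\sum_{l=1}^dW_l^\top AW_l'$, where $W_l$ and $W_l'$ are the rows of $W$ and $W'$. Since $\cosh t\le e^{t^2/2}$, replacing the signs by Gaussians can only increase the exponential moment. The singular values $s_j$ of $A$ are at most one, so
\[
\E e^{\langle v,v'\rangle}\le\E\prod_j(1-a^4s_j^2)^{-d/2}\le\E\exp\big(da^4\|O^\top O'\|^2\big).
\]
Write a standard Gaussian $d\times r$ matrix, independent of $O$, in polar form as $\Gamma=O'S$. Here $S$ is independent of $O'$, and $\E S=\tau I$ by symmetry. We have $\E\tr S^2=dr$ and $\E\tr S^4=dr(d+r+1)\le3d^2r$. H\"older's inequality $\E\tr S^2\le(\E\tr S)^{2/3}(\E\tr S^4)^{1/3}$ gives $\tau^2\ge d/3$. By Jensen's inequality conditionally on $(O,O')$,
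\[
\E\exp\big(da^4\|O^\top O'\|^2\big)\le\E\exp\big(3a^4\|O^\top\Gamma\|^2\big)=(1-6a^4)^{-r^2/2}\le e^{6a^4r^2}\le e^{K/2}.
\]
The bound follows from \eqref{eq:prior} and $\rho_\cS^2(K)\ge K/2$.

\emph{Sparse, upper bound.} For integers $0\le j\le\lceil\sqrt{8\log p}\rceil$, let $P_j$ be soft-thresholding at level $j$. For a standard normal $\zeta$, put $m_j=\E(|\zeta|-j)_+^2\le e^{-j^2/2}$. With $Z=(V-U)/\sqrt2$, define $G^{(j)}=\|P_jZ\|-\sqrt{pm_j}$, and let $w^{(j)}$ be the unit vector along $P_jZ$. The function $z\mapsto\|P_jz\|=\dist(z,[-j,j]^p)$ is convex and $1$-Lipschitz, and $w^{(j)}$ is a subgradient at $Z$. So \eqref{eq:certificate} holds for all $x,y\in\R^p$ with $Q_j=G^{(j)}(g,g')$. Let $G$ be the contrast from Lemma~\ref{lem:max}.

For $j\ge1$, Jensen's inequality gives $\E(|a+\zeta|-j)_+^2-m_j\ge(|a|-j)_+^2-1\ge a^2/2-2j^2$. For $j=0$ the left side equals $a^2$. If $y-x$ is $s$-sparse, it follows that
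\[
\E\|P_jZ\|^2\ge pm_j+\tfrac14\|y-x\|^2-2sj^2.
\]
By \eqref{eq:poincare}, $\mu_G(x,y)\ge u$ as soon as, for some $j$,
\[
\tfrac14\|y-x\|^2\ge2sj^2+(u+j+2)^2+2(u+j+2)\sqrt p\,e^{-j^2/4}.
\]
For $u\ge1$, the right side is at most $C(sj^2+u^2+u\sqrt p\,e^{-j^2/8})$. Take $j=0$ if $u\ge\sqrt p$ or $u\sqrt p\le2s$, and $j=\lceil\sqrt{8\log(u\sqrt p/s)}\rceil$ otherwise. In each case this expression is $\lesssim s\log(1+u\sqrt p/s)+u^2$. The upper bound on $\rho_\cS$ follows because differences of $s$-sparse vectors are $2s$-sparse.

\emph{Sparse, lower bound.} Take $s$ disjoint groups of $q=\lfloor p/s\rfloor\ge p/(2s)$ coordinates. Independently in each group, let $v$ have one nonzero entry $\pm a$, with uniform position and sign. Since $\cosh t-1\le\frac12(e^t-1)^2$ for $t\ge0$,
\[
\E e^{\langle v,v'\rangle}=\Big(1+\frac{\cosh(a^2)-1}{q}\Big)^s\le\exp\Big(\frac{s^2}{p}\big(e^{a^2}-1\big)^2\Big).
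\]
The right side equals $e^{K/2}$ for $a^2=\log(1+\sqrt{pK/2}/s)$. By \eqref{eq:prior}, $\rho_\cS^2(K)\ge sa^2$. Together with $\rho_\cS^2(K)\ge K/2$, this completes the proof.
\end{proof}

\end{document}
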